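\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\FL}{\mathcal{FL}}
\newcommand{\CFL}{\mathcal{CFL}}
\newcommand{\HFLhat}{\widehat{\mathrm{HFL}}}
\newcommand{\HFhat}{\widehat{\mathrm{HF}}}
\newcommand{\tHF}{\underline{\widehat{\mathrm{HF}}}}
\newcommand{\tHFL}{\underline{\widehat{\mathrm{HFL}}}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
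\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Coker}{\mathrm{Coker}}
\newcommand{\Imm}{\mathrm{Im}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\lk}{\mathrm{lk}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Floer lasagna modules for all 2-handlebodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen's Floer lasagna module is an invariant of a 4-manifold and a link in its boundary, built from link Floer homology. Alishahi, Gorsky and Liu computed it for $S^2\times D^2$ and for sufficiently negative traces of mirrors of plumbed L-space knots. They conjectured the answer for $\CP^2$ and for the corresponding positive traces.

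We compute the module for every 4-manifold obtained by attaching 2-handles to the 4-ball, with no condition on the attaching link, the framings or the boundary link. The answer is expressed through the twisted Heegaard Floer homology of the boundary.

In particular, we prove both conjectures. We also show that homeomorphic 2-handlebodies bounded by rational homology spheres have isomorphic graded Floer lasagna modules, in contrast with the Khovanov theory.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Floer lasagna modules}

Let $W$ be a smooth oriented 4-manifold and $L\subset\partial W$ a link. Chen \cite{Chen} associated to this pair a vector space $\FL(W,L)$ over $\F=\Z/2\Z$, by substituting link Floer homology for Khovanov homology in the skein lasagna construction of Morrison, Walker and Wedrich \cite{MWW}. The Khovanov version distinguishes exotic knot traces \cite{RW}, and one would like to know what the Floer version measures.

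By a \emph{2-handlebody} we mean the result $W$ of attaching $r\ge1$ two-handles to $B^4$ along a framed oriented link $K$. Adapting the work of Manolescu and Neithalath \cite{MN}, Chen proved that
\begin{equation}\label{eq: intro}
\FL(W,L;\alpha)=\bigoplus_{k_+-k_-=\alpha}\HFLhat\bigl(L\cup K(k_+,k_-)\bigr)/\sim,\qquad \alpha\in H_2(W)=\Z^r.
\end{equation}
Here $K(k_+,k_-)$ is a cable of $K$ with strands of both orientations, and the relations come from link cobordisms, see Section \ref{sec: lasagna}.

Few cases of \eqref{eq: intro} have been evaluated. Chen proved vanishing for certain links in $\partial(S^2\times D^2)$. McCulloch \cite{McC} computed some graded pieces for negative traces of mirrors of L-space knots. The closest work to ours is that of Alishahi, Gorsky and Liu \cite{AGL}. Write $W_m(K)$ for the $m$-trace of a knot $K$. They found $\FL(W,\emptyset)$ in all gradings for $W=S^2\times D^2$ and for $W=W_{-m}(\overline K)$, where $K$ is a plumbed L-space knot and $m>\max\{0,2g(K)-1\}$. They also conjectured the answer for $W_m(K)$. More recently, Zhu \cite{Zhu} obtained nonvanishing results and lower bounds on the dimension, and Zhang \cite{Zhang} gave a cabling formula for arbitrary knots, leaving the maps in \eqref{eq: intro} to future work.

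\subsection{Arbitrary 2-handlebodies}

Let $Y=\partial W$. We write $\tHF(Y,\ft)$ for Heegaard Floer homology with totally twisted coefficients $\F[H_2(Y)]$, regarded as a vector space over $\F$. If $b_1(Y)=0$, this is just $\HFhat(Y,\ft)$. The coefficient of $U$ in the differential of the minus complex induces an operator $\Phi$ on it, of degree $1$ and square zero. For $\alpha\in\Z^r$ consider also the operator
$$
D_\alpha=\sum_{a=1}^r\left(\alpha_ax_a+x_a^2\frac{\partial}{\partial x_a}\right)\quad\text{on}\quad \F[x_1,\ldots,x_r].
$$

\begin{theorem}\label{thm: main}
For every 2-handlebody $W$ and every $\alpha\in H_2(W)$ we have
$$
\FL(W,\emptyset;\alpha)\simeq\bigoplus_{\fs\in\Spinc(W)}\frac{\tHF(Y,\fs|_Y)\otimes\F[x_1,\ldots,x_r]}{\Imm(\Phi\otimes1+1\otimes D_\alpha)}.
$$
The gradings are as follows:
\begin{enumerate}
\item[(a)] The summand indexed by $\fs$ lies in Alexander grading $\frac12\bigl(\alpha\cdot\alpha-\langle c_1(\fs),\alpha\rangle\bigr)$.
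\item[(b)] If $\fs|_Y$ is torsion, the class of $y\otimes f$ has normalized Maslov grading
$$
\gr(y)+\deg f+1-\frac{c_1(\fs)^2-2r-3\sigma(W)}{4}.
$$
Otherwise $\gr$ is a relative $\Z$-grading, and the Maslov grading is $\gr(y)+\deg f$ up to a constant depending on $\fs$ and $\alpha$.
\end{enumerate}
\end{theorem}

For a nonempty boundary link the answer is simpler.

\begin{theorem}\label{thm: link}
For every 2-handlebody $W$, every nonempty link $L\subset Y$ and every $\alpha$ we have
$$
\FL(W,L;\alpha)\simeq\bigoplus_{\fs\in\Spinc(W)}\tHFL(Y,L,\fs|_Y)\otimes\F[x_1,\ldots,x_r].
$$
On each summand the isomorphism respects the relative Maslov and Alexander gradings, where $x_a$ has Maslov grading $1$ and Alexander grading $0$.
\end{theorem}

\begin{corollary}\label{cor: infinite}
The space $\FL(W,\emptyset;\alpha)$ is infinite-dimensional for every 2-handlebody $W$ and every $\alpha$.
\end{corollary}

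\subsection{Knot traces and the case of $\CP^2$}

For one handle the quotient in Theorem \ref{thm: main} is easy to write out.

\begin{corollary}\label{cor: traces}
Let $K$ be any knot, $m\in\Z$, and $H_\fs=\tHF(S^3_m(K),\fs|_{S^3_m(K)})$. The summand of $\FL(W_m(K),\emptyset;\alpha)$ indexed by $\fs$ is:
\begin{enumerate}
\item[(a)] $H_\fs\otimes\langle1,x^2,x^4,\ldots\rangle$ for $\alpha$ odd;
\item[(b)] $(H_\fs/\Phi H_\fs)\oplus\bigl(H_\fs\otimes\langle x,x^3,x^5,\ldots\rangle\bigr)$ for $\alpha$ even.
\end{enumerate}
\end{corollary}

As in \cite{AGL}, we write $\CP^2$ for the trace of the $1$-framed unknot. The next statement is \cite[Conjecture 1.6]{AGL}.

\begin{theorem}\label{thm: CP2}
The space $\FL(\CP^2,\emptyset;\alpha)$ has a basis indexed by pairs $(\jj,i)$. Here $\jj\in\Z+\frac{\alpha+1}{2}$, while $i\in\{0,2,4,\ldots\}$ for $\alpha$ odd and $i\in\{0,1,3,5,\ldots\}$ for $\alpha$ even. The basis vector $(\jj,i)$ has Alexander grading $\jj\alpha$ and normalized Maslov grading
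$$
-\left(\frac{\alpha+1}{2}-\jj\right)\left(\frac{\alpha-1}{2}-\jj\right)+2+i.
$$
\end{theorem}

In Theorem \ref{thm: L space} we also prove \cite[Conjecture 1.10]{AGL} on positive traces of L-space knots, and remove the plumbing hypothesis from it and from \cite[Theorem 1.5]{AGL}. We neither use nor prove the conjectural free resolution of \cite[Appendix A]{AGL}.

\subsection{Exotic pairs}

Theorem \ref{thm: main} limits what the module can detect.

\begin{theorem}\label{thm: exotic}
Let $f:W\to W'$ be an orientation-preserving homeomorphism between 2-handlebodies whose boundaries are rational homology spheres. Then $\FL(W,\emptyset;\alpha)$ and $\FL(W',\emptyset;f_*\alpha)$ are isomorphic bigraded vector spaces for all $\alpha$.
\end{theorem}

This applies, for instance, to the exotic pair of $(-1)$-traces distinguished by Ren and Willis \cite{RW}.

\subsection{Outline of the proof}

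We do not compute the homology of the cables. After surgery on $K$ the strands become meridians of the dual knots, and there all the maps in \eqref{eq: intro} are explicit. We compare the two sides by a twisted 2-handle map $\ev$. For one handle and a cable with $n$ strands, the mapping cone formula shows that $\ev$ is an isomorphism in Maslov gradings below roughly $-n/2$, once the Alexander gradings are fixed. One of the relations adds two strands and lowers the Maslov grading by $2$, so it eventually moves every class into this range. This argument needs rational homology spheres, and the surgery exact triangle removes that restriction.

Several ingredients have precedents. An evaluation map appears in \cite{Chen}, and its $\Spinc$ refinement in \cite{Zhu}. The idea that iterated pair-of-pants maps outrun the growth of a block of homology comes from \cite[Section 8]{AGL}. Treating a meridian as a Hopf summand inside a surgery formula follows \cite{HL,HHSZ}; see \cite{Zhang} for a related treatment of cables. The polynomial ring arises as in the computation for $S^2\times D^2$ in \cite{MN}.

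\subsection{Organization of the paper}

Section \ref{sec: background} collects the results from Heegaard Floer theory that we use. In Section \ref{sec: lasagna} we recall the cabled description of $\FL$ and define $\ev$. Section \ref{sec: meridians} computes the target of $\ev$, and Section \ref{sec: stable} shows that $\ev$ is an isomorphism in the limit. Theorems \ref{thm: main} and \ref{thm: link} are proved in Section \ref{sec: proof}, and their consequences in Section \ref{sec: applications}.

\section{Background on link Floer homology}\label{sec: background}

\subsection{Variants and coefficients}

Links are oriented and carry basepoints $w_i,z_i$ on each component $L_i$. We denote by $\CFL(Y,L)$ the full link Floer complex over $\F[U_i,V_i]$ from \cite{ZLink}, summed over $\Spinc$ structures. Setting all variables to zero gives $\HFLhat(Y,L)$.

If $Y$ is a rational homology sphere, there are a Maslov grading $M$ and Alexander gradings $A_i$ with values in $\Q$. We put $A=\sum A_i$. The variables $U_i$ and $V_i$ have $(M,A_i)=(-2,-1)$ and $(0,1)$ respectively. The top generator for an unlink in $S^3$ has $M=0$, and $\HFhat(S^3)$ has $\gr=0$. For arbitrary $Y$, the totally twisted complexes \cite[Section 8]{OSProp} carry relative versions of these gradings with values in $\Z$.

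\begin{definition}
Let $L\cup\ell\subset Y$ be a link, where $\ell=\ell_1\cup\cdots\cup\ell_r$ and $L$ may be empty. Let $\cC(Y,L;\ell)$ be obtained from $\CFL(Y,L\cup\ell)$ by setting the variables of $L$ to zero and inverting the variables $V_a$ of $\ell$. It is a free complex over $\cR[\UU_1,\ldots,\UU_r]$, where
$$
\cR=\F[V_1^{\pm1},\ldots,V_r^{\pm1}],\qquad \UU_a=U_aV_a.
$$
We define $\cH(Y,L;\ell)=H_*\bigl(\cC(Y,L;\ell)/(\UU_1,\ldots,\UU_r)\bigr)$. The coefficient of $\UU_a$ in the differential induces an operator $\Phi_a$ on $\cH(Y,L;\ell)$.
\end{definition}

The $\Phi_a$ are Bockstein operators. They commute, square to zero, and commute with any map induced by an $\cR[\UU_1,\ldots,\UU_r]$-linear chain map.

\subsection{Cobordism maps}

We use Zemke's maps for decorated link cobordisms \cite[Theorems A and B]{ZLink}, mostly in two cases:
\begin{itemize}
\item \emph{surface maps}, for decorated surfaces in $Y\times[0,1]$ which are products near $\ell$;
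\item \emph{2-handle maps} $F_{X,\fs}$, where $X$ is the trace of a surgery in the link complement and the link sweeps out product annuli.
\end{itemize}
Both act on $\cH$ and commute with the $\Phi_a$. Since all $w$ basepoints are blocked in $\cH$, the sum $F_X=\sum_\fs F_{X,\fs}$ is finite. By the composition law, a surface map commutes with any surface map or map $F_{X,\fs}$ supported in a disjoint region. The maps $F_X$ for disjoint surgeries commute as well.

For a 2-handle map, let $\Sigma_i\in H_2(X;\Q)$ be the annulus $L_i\times[0,1]$ capped off by rational Seifert surfaces, and let $\Sigma=\sum\Sigma_i$. By \cite[Theorem 1.4]{ZGr} and \cite[Proposition 3.1]{HHSZ}, the map $F_{X,\fs}$ shifts $M$ and $A_i$ by
\begin{equation}\label{eq: shifts}
\Delta(\fs)=\frac{c_1(\fs)^2-2\chi(X)-3\sigma(X)}{4}\qquad\text{and}\qquad
\Delta_i(\fs)=\frac{\langle c_1(\fs),\Sigma_i\rangle-\Sigma\cdot\Sigma_i}{2}.
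\end{equation}
The first formula requires $\fs$ to be torsion on $\partial X$, and the second requires the Seifert surfaces to exist. Both are identities for homology classes of triangles, so they also hold with twisted coefficients.

We need two more standard facts.

\emph{Duality} (\cite[Theorem 3.5]{OSFour}, \cite{JZ}). The space $\HFLhat(-Y,-L)$ is dual to $\HFLhat(Y,L)$, and the gradings $(M,A_i)$ are paired with $(1-|L|-M,-A_i)$. The transpose of $F_{X,\fs}$ is the 2-handle map of $(X,\fs)$ turned around.

\emph{The K\"unneth formula} (\cite[Theorem 11.1]{OSLink}, \cite[Proposition 5.1]{ZSum}). The complex of a connected sum of links is homotopy equivalent to the tensor product of their complexes over the ring $\F[U,V]$ of the summed component. The gradings add. The equivalence is a cobordism map supported near the connected sum points, so it commutes with surface maps supported elsewhere.

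\begin{lemma}\label{lem: forget}
Let $Y$ be a rational homology sphere, and let $u$ be an unlink of $r$ tiny circles through the $w$ basepoints of $\ell$. Decompose $\cH(Y,L;\ell)$ according to $\ft\in\Spinc(Y)$ and the Alexander multi-grading $A_\ell$ of $\ell$. Setting $V_a=1$ identifies each summand with $\HFLhat(Y,L\sqcup u,\ft)$. These identifications commute with the $\Phi_a$, with surface maps, and with the maps $F_{X,\fs}$ between rational homology spheres.
\end{lemma}

\begin{proof}
For a given $\ft$ the values of $A_\ell$ form a coset of $\Z^r$. Each intersection point has exactly one multiple by a monomial of $\cR$ in each of these gradings. So each summand is the complex in which the $w$ basepoints of $\ell$ are blocked and its $z$ basepoints are ignored. Move every such $z_a$ next to $w_a$. This turns a diagram for $L\cup\ell$ into a diagram for $L\sqcup u$, and the complex just described into its hat complex. The same operation applies to all Heegaard moves and triple diagrams used to define the cobordism maps, and the same holomorphic curves are counted before and after.
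\end{proof}

\subsection{Exact triangles}

\begin{proposition}\label{prop: triad}
Let $c\subset Y\setminus(L\cup\ell)$ be a framed knot, and let $Y_p$ be the result of $p$-surgery on it. There is an exact triangle
$$
\cdots\to\cH(Y,L;\ell)\to\cH(Y_p,L;\ell)\to\cH(Y_{p+1},L;\ell)\to\cH(Y,L;\ell)\to\cdots
$$
in which the three maps are the 2-handle maps $F_X$.
\end{proposition}

\begin{proof}
This is the surgery triangle of \cite[Theorem 8.2]{OSKnot} and \cite[Theorem 4.5]{OSDouble}, with polygons weighted by $\prod V_a^{n_{z_a}}$. Its proof uses only the associativity relations and the polygon counts in the diagram formed by the $\beta,\gamma,\delta$ curves and their translates. In that diagram each $z$ basepoint shares a region with a $w$ basepoint. Hence these polygons have weight $1$, and their counts are those of the hat theory.
\end{proof}

The second triangle is the mapping cone formula. Let $J$ be a framed oriented knot in a rational homology sphere $Z$. Assume that the surgered manifold $Z'$ is a rational homology sphere too, and let $X:Z\to Z'$ be the trace. For a nonempty link $L'\subset Z\setminus J$, let $\bA$ be the complex $\CFL(Z,J\cup L')$ with the variables of $L'$ set to zero. It is free over the ring $\F[U,V]$ of $J$. Put $\bB=V^{-1}\bA$.

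Both complexes split according to $\Spinc(Z)$ and $A_J$, and the summands $\bA_\fs\subset\bB_\fs$ are indexed by $\fs\in\Spinc(X)$. They lie over $\fs|_Z$, in the grading
\begin{equation}\label{eq: AJ}
A_J=a(\fs)+\tfrac12\lk(J,L'),
\end{equation}
where the number $a(\fs)$ does not depend on $L'$. Inverting $V$ reduces $J$ to a free basepoint, so $H_*(\bB_\fs)=\HFLhat(Z,L',\fs|_Z)$. We regrade $\bA_\fs$ and $\bB_\fs$ by
\begin{equation}\label{eq: regrade}
M'=M+\Delta(\fs),\qquad A_i'=A_i-\tfrac12\lk(J,L_i')+\Delta_i(\fs).
\end{equation}
These are the gradings for which $F_{X,\fs}:H_*(\bB_\fs)\to\HFLhat(Z',L')$ has degree zero.

\begin{theorem}[Mapping cone formula]\label{thm: cone}
In each Alexander multi-grading of $L'$ there is an exact sequence
$$
\cdots\to\prod_\fs H_d(\bA_\fs)\to\prod_\fs H_d(\bB_\fs)\xrightarrow{\sum F_{X,\fs}}\HFLhat_d(Z',L')\to\prod_\fs H_{d-1}(\bA_\fs)\to\cdots,
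$$
where $\bA_\fs$ and $\bB_\fs$ are graded by \eqref{eq: regrade}.
\end{theorem}

Without $L'$, this goes back to \cite[Theorem 1.1]{OSInt}. The form above is Zemke's sublink surgery formula \cite[Theorem 1.1 and Corollary 9.2]{ZSurg}, with the gradings of \cite[Section 10]{ZSurg}. See also \cite[Section 4]{Zhang} for the identification of the middle map.

We recall why it applies in any $Z$. Zemke proves an equivalence between the attaching curves for the surgery and a cone of two sets of meridional attaching curves with local systems. It can be paired with arbitrary $\alpha$ curves, and the two terms of the cone then become the completions of $\bA$ and $\bB$. On $\bB_\fs$ the equivalence counts exactly the triangles which define $F_{X,\fs}$. All the maps count polygons of prescribed index which avoid the basepoints of $L'$, so they are homogeneous.

\section{Floer lasagna module}\label{sec: lasagna}

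\subsection{Cabled link Floer homology}

Let $K=K_1\cup\cdots\cup K_r$ be a framed oriented link in a rational homology sphere $Y_0$, and let $L$ be a possibly empty link in its complement. Fix $\alpha\in\Z^r$. The symbol $\kk=(k_+,k_-)$ denotes a pair of $r$-tuples of positive integers with $k_+-k_-=\alpha$.

Let $T_a$ be a thin solid torus around a framed push-off of $K_a$. We place $k^a_+$ positively and $k^a_-$ negatively oriented parallel copies of $K_a$ in $T_a$ and call them \emph{strands}. Let $L_\kk$ be the union of $L$ and all the strands, and let $n$ be the number of strands. We write $\star_a$ for the first negative strand in $T_a$.

Consider the following surface maps, each supported in some $T_a$:
\begin{enumerate}
\item The braid maps $F_\tau$, where $\tau$ preserves the signs of the strands, and the basepoint moving maps $F_m$.
\item The map $C_a=F_P(-\otimes T)$. This is the birth of an unknot $O$, followed by the pair of pants $P$ from $O$ to two new strands of opposite orientations.
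\item The map $G_a=F_P\circ F_{P'}$, where the pair of pants $P'$ splits $O$ off the first positive strand in $T_a$.
\end{enumerate}
On $P$ and $P'$, the $w$ and $z$ regions are disks meeting all three boundary circles. As usual, $T$ and $B$ are the generators of degrees $0$ and $-1$ contributed by a split unknot. We have $F_{P'}(v)=v\otimes B$ by \cite[Example 3.9]{AGL}, so $G_a=F_P(-\otimes B)$.

The maps $G_a$ commute with each other, and we put $G=G_1\cdots G_r$. Each $G_a$ raises $n$ by $2$. By \cite[Theorem 1.4]{ZGr} it lowers $M$ by $2$ and preserves $A$ and all the $A_{\star_b}$. The \emph{normalized Maslov grading} is $M+n$.

\begin{definition}
A \emph{cable system} $E$ is a family of vector spaces $E_\kk$ with linear maps $F_\tau,F_m,C_a,G_a$ indexed as above. A morphism is a family of linear maps commuting with all of these. We define
$$
\cQ(E)=\bigoplus_\kk E_\kk\Big/\bigl(F_\tau v\sim v,\ \ F_mv\sim v,\ \ C_av\sim0,\ \ G_av\sim v\bigr).
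$$
\end{definition}

The functor $\cQ$ is a cokernel of a natural map between direct sums, so it is right exact.

\begin{theorem}[{\cite[Theorem 1.1]{Chen}}]\label{thm: chen}
Let $Y_0=S^3$, and let $W$ be the 2-handlebody defined by $K$. For the cable system $\cE_\kk=\HFLhat(S^3,L_\kk)$ we have $\FL(W,L;\alpha)\simeq\cQ(\cE)$.
\end{theorem}

Our conventions are those of \cite[Definition 4.1]{AGL}. Chen also allows braids which wind positive strands around negative ones. The arguments below apply to either group of braids.

\subsection{The evaluation map}

Let $X:Y_0\to Y$ be the trace of surgery on $K$. Let $\ell_a$ be a small meridian of $K_a$ whose spanning disk misses $T_a$. In $Y_0$ the link $\ell=\bigcup\ell_a$ is an unlink split from $L_\kk$. In $Y$ the knot $\ell_a$ is the dual knot of $K_a$, and the strands in $T_a$ are parallel meridians of $\ell_a$. We define cable systems
$$
\cM_\kk=\cH(Y_0,L_\kk;\ell)_{A_\ell=0},\qquad \cN_\kk=\cH(Y,L_\kk;\ell),
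$$
and the \emph{evaluation map} $\ev=F_X|_{\cM}:\cM\to\cN$. It is a morphism of cable systems and commutes with the $\Phi_a$.

\begin{lemma}\label{lem: death}
For $Y_0=S^3$, capping off $\ell$ by disks induces an isomorphism
$$
\cQ(\cM)\Big/\sum_a\Imm\,\Phi_a\simeq\FL(W,L;\alpha).
$$
It raises the Maslov grading by $r$ and preserves the Alexander grading.
\end{lemma}

\begin{proof}
Each split unknot $\ell_a$ tensors the complex with $B\xrightarrow{\UU_a}T$. Thus $\cM_\kk=\cE_\kk\otimes\langle T,B\rangle^{\otimes r}$, and $\Phi_a$ sends $B$ to $T$ in the $a$-th factor. The death map sends $B$ to $1$ and $T$ to $0$. We obtain an exact sequence of cable systems
$$
\cM^{\oplus r}\xrightarrow{(\Phi_1,\ldots,\Phi_r)}\cM\to\cE\to0.
$$
Now apply $\cQ$ and Theorem \ref{thm: chen}.
\end{proof}

\begin{definition}
A morphism of cable systems is a \emph{stable isomorphism} if every element of its kernel and of its cokernel is annihilated by a power of $G$. Equivalently, it induces an isomorphism on the direct limits along $G$ starting from each $\kk$.
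\end{definition}

Compositions, direct sums and direct summands of stable isomorphisms are stable isomorphisms. The main step of the paper is the following result, proved in Section \ref{sec: stable}.

\begin{theorem}\label{thm: stable}
For $Y_0=S^3$ and all $K,L,\alpha$, the map $\ev$ is a stable isomorphism.
\end{theorem}

\section{Meridians of the dual knots}\label{sec: meridians}

\subsection{Cobordism maps}

Let $\Lambda_\kk$ be the exterior algebra over $\F$ with one generator $\xi_i$ for each strand, where $M(\xi_i)=-1$. Let $\partial_a=\sum\partial/\partial\xi_i$, the sum being over the strands in $T_a$.

\begin{proposition}\label{prop: N}
There are $\cR$-linear isomorphisms $\cN_\kk\simeq\cH(Y,L;\ell)\otimes_\F\Lambda_\kk$ under which $\Phi_a$ becomes $\Phi_a\otimes1+1\otimes\partial_a$. The structure maps act on the second factor only. The map $F_\tau$ permutes the $\xi_i$, the map $F_m$ is the identity, and
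\begin{equation}\label{eq: CG}
C_av=(\xi_p+\xi_q)v,\qquad G_av=(\xi_p+\xi_j)(\xi_q+\xi_j)v.
\end{equation}
Here $p,q$ are the new strands and $j$ is the first positive strand in $T_a$.
\end{proposition}

\begin{proof}
The link $L_\kk\cup\ell\subset Y$ is obtained from $L\cup\ell$ by a connected sum along each $\ell_a$. The summand is a link in $S^3$ consisting of an unknot $o$ and a set $O_a$ of its meridians. By the K\"unneth formula it suffices to show that $\cH(S^3,O_a;o)$ is the tensor product of $\F[V^{\pm1}]$ with an exterior algebra, and that the maps on it are as stated.

These maps are $V$-linear and preserve the Alexander grading of $o$. The linking number $\lk(o,O_a)$ depends only on $\alpha$. So it is enough to compute in the grading $A_o=\frac12\lk(o,O_a)$. By Lemma \ref{lem: forget}, this summand is $\HFLhat$ of the unlink $O_a\sqcup u$, with the maps induced by the same surfaces.

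For unlinks the formulas appear in \cite[Section 6]{AGL}; here is a derivation. Take a diagram in which each $z$ basepoint is adjacent to its $w$ basepoint. All generators then have Alexander grading zero. Our maps have Alexander degree zero, so they involve no $V$ variables once the $U$ variables are set to zero. Hence they agree with their reductions at $V=1$. By \cite[Theorem C]{ZLink} these are the graph cobordism maps of \cite{ZGraph} on $\HFhat(S^3,\mathbf w)$, for a spine of the $w$ region.

The space $\HFhat(S^3,\mathbf w)$ is free of rank one over the exterior algebra on the relative homology maps $\xi_i$ of arcs from the basepoint of $u$ to $w_i$. A graph map is a composition of three operations. Adding a basepoint is the inclusion, an edge between $w_i$ and $w_j$ acts by $\xi_i+\xi_j$, and removing $w_i$ is $\partial/\partial\xi_i$. Therefore an arc from an incoming $w_i$ to an outgoing $w_j$ renames $\xi_i$ as $\xi_j$. This computes $F_\tau$ and $F_m$. A tripod from $w_i$ to $w_p$ and $w_q$ acts by
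$$
f_0+\xi_if_1\mapsto\frac{\partial}{\partial\xi_i}\bigl[(\xi_i+\xi_p)(\xi_i+\xi_q)(f_0+\xi_if_1)\bigr]=(\xi_p+\xi_q)f_0+\xi_p\xi_qf_1,
$$
where $f_0,f_1$ do not involve $\xi_i$. Applying this to $P'$ gives $F_{P'}v=(\xi_j+\xi_O)v$, and applying it to $P$ then gives \eqref{eq: CG}.

Finally, on the chain level $\xi_i$ is a null-homotopy of $\UU_a$, because the variables of the strands vanish. Hence $\Phi_a\xi_i+\xi_i\Phi_a=1$. Since $\Phi_a$ kills the top generator, it equals $\partial_a$.
\end{proof}

\subsection{Symmetrization}

\begin{lemma}\label{lem: QN}
We have $\cQ(\cN)\simeq\cH(Y,L;\ell)\otimes\F[x_1,\ldots,x_r]$, and $\Phi_a$ induces the operator
$$
\beta_a=\Phi_a\otimes1+1\otimes\left(\alpha_ax_a+x_a^2\frac{\partial}{\partial x_a}\right).
$$
\end{lemma}

\begin{proof}
By \eqref{eq: CG} we have $G_av=\xi_p\xi_qv+C_a(\xi_jv)$. So the relation $G_av\sim v$ can be replaced by $\xi_p\xi_qv\sim v$. For a monomial $\xi_I$, let $i_a^\pm$ be the numbers of positive and negative strands in $T_a$ which are not in $I$. Modulo permutations and the last relation, the monomials are classified by these numbers. The relation $C_av\sim0$ identifies $(i_a^++1,i_a^-)$ with $(i_a^+,i_a^-+1)$. Thus
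$$
\xi_I\mapsto\prod_ax_a^{i_a},\qquad i_a=i_a^++i_a^-,
$$
induces the required isomorphism. The element $\partial_a\xi_I$ is a sum of $k_+^a+k_-^a-i_a\equiv\alpha_a+i_a\pmod 2$ monomials, and in each of them $i_a$ has grown by one. This gives the formula for $\beta_a$.
\end{proof}

Note that the degree $\sum i_a=n-|I|$ is the normalized Maslov grading of $\xi_I$. Coinvariants are not exact in characteristic 2, so the next statement needs an argument.

\begin{lemma}\label{lem: stable to Q}
A stable isomorphism $f:E\to\cN$ induces an isomorphism $\cQ(E)\simeq\cQ(\cN)$.
\end{lemma}

\begin{proof}
Let $E'\subset\cN$ be the image of $f$. The relation $Gv\sim v$ gives $\cQ(\Ker f)=0$, so $\cQ(E)=\cQ(E')$ by right exactness. For $v\in\cN_\kk$ we have $G^tv\in E'$ when $t$ is large, and the class $\psi(v)=[G^tv]\in\cQ(E')$ does not depend on $t$. If $\psi$ respects the relations, it defines an inverse to $\cQ(E')\to\cQ(\cN)$.

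There is nothing to check for $F_m$. By \eqref{eq: CG}, the elements $G^tC_av$ and $C_aG^tv$ differ by a sign-preserving permutation of the new strands, so $\psi(C_av)=0$. In the same way $\psi(G_av)=\psi(v)$.

Let $\pi$ be a sign-preserving permutation, extended by the identity to all strands added later, and put $G'=\pi^{-1}G\pi$. The map $G'$ preserves $E'$ and fixes classes in $\cQ(E')$. It is given by \eqref{eq: CG} with different strands $j$. Hence $G^t(G')^tv$ and $(G')^tG^tv$ differ by a permutation of the new strands. For large $t$ both $G^tv$ and $(G')^tv=\pi^{-1}G^t\pi v$ lie in $E'$, and
$$
\psi(\pi v)=[(G')^tv]=[G^t(G')^tv]=[(G')^tG^tv]=[G^tv]=\psi(v).\qedhere
$$
\end{proof}

\section{The stable range}\label{sec: stable}

\subsection{One handle}

Assume that $r=1$ and that both $Y_0$ and $Y$ are rational homology spheres. Consider the morphism of cable systems
$$
e=(F_{X,\fs})_\fs:\ \HFLhat(Y_0,L_\kk)\longrightarrow\bigoplus_{\fs\in\Spinc(X)}\HFLhat(Y,L_\kk,\fs|_Y).
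$$
The capped-off annulus of a positive (resp. negative) strand is $S$ (resp. $-S$), where $S$ is the capped-off core of the handle, a generator of $H_2(X;\Q)\simeq\Q$. So the class $\Sigma$ in \eqref{eq: shifts} depends on $\alpha$ and $L$ but not on $\kk$. We shift the gradings of the summands on the right by \eqref{eq: shifts}, so that $e$ has degree zero. The shifts of $M$, $A$ and $A_\star$ do not depend on $\kk$.

\begin{proposition}\label{prop: range}
For every $s\in\Q$ there is a constant $c$, independent of $\kk$, such that $e$ is an isomorphism in all gradings with
$$
A_\star=s,\qquad M-A<c-\frac n2.
$$
In particular, $e$ is a stable isomorphism.
\end{proposition}

\begin{proof}
Turned around, $X$ is the trace of surgery on the dual knot $J\subset Z=-Y$, and it ends at $Z'=-Y_0$. By duality, the transpose of $e$ is the middle map of Theorem \ref{thm: cone} for $L'=-L_\kk$. We bound the gradings in which $H_*(\bA)$ can be nonzero.

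In $Z$ the strands are meridians of $J$, with linking numbers $\epsilon_i=\pm1$ and $\sum\epsilon_i=\pm\alpha$. So $J\cup L'$ is the connected sum of the fixed link $J\cup-L$ with $n$ Hopf links. The Hopf link with linking number $\epsilon$ has a full complex with four generators. They have Alexander gradings $(\pm\frac12,\pm\frac12)$, and all satisfy $M-A=-\frac{1+\epsilon}2$. The complex of $J\cup-L$ is finitely generated, and each of $U,V$ lowers $M-A$ by one. By the K\"unneth formula, $\bA$ has a model in which every nonzero homogeneous element satisfies
\begin{equation}\label{eq: delta}
A_\star=\pm\frac12,\qquad M-A_J-\sum_{L'_i\subset L'}A_i\le c_0-\frac n2,
\end{equation}
with $c_0$ independent of $\kk$.

Now restrict to $A'_\star=-s$. By \eqref{eq: shifts}, \eqref{eq: regrade} and the first part of \eqref{eq: delta}, this leaves two possible values of $\langle c_1(\fs),S\rangle$, and they do not depend on $\kk$. Since $H^2(X)$ has rank one, only a fixed finite set of structures $\fs$ contributes to $\bA$ or to $\bB$. For each of them the numbers $a(\fs)$, $\Delta(\fs)$, $\sum_i\Delta_i(\fs)$ and $\lk(J,L')$ are independent of $\kk$. Substituting \eqref{eq: AJ} and \eqref{eq: regrade} into \eqref{eq: delta}, we find that in this grading $H_*(\bA)$ is supported in
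$$
M'-\sum_iA'_i\le c'-\frac n2
$$
for a constant $c'$ independent of $\kk$.

By Theorem \ref{thm: cone}, the transpose of $e$ is an isomorphism when $A_\star=-s$ and $M-A>c'+1-\frac n2$. Duality replaces $M-A$ by $1-|L|-n-(M-A)$. This proves the first claim with $c=-c'-|L|$.

On both sides of $e$, the map $G$ preserves $A_\star$ and lowers $M-A+\frac n2$ by one. So a power of $G$ takes any homogeneous element of the kernel or cokernel to a grading where both vanish.
\end{proof}

\begin{example}
For the $1$-framed unknot the cables are the torus links $T(n,n)$ with some components reversed. The homology in the range of Proposition \ref{prop: range} belongs to the top diagonal block of \cite[Section 7]{AGL}. Its ranks $\binom{n-1}{i}$, found in \cite{GH}, are indeed those of the $n$-component unlink.
\end{example}

\subsection{Several handles}

Let $Y_a$ be the result of surgery on $K_1\cup\cdots\cup K_a\subset Y_0$, so that $Y_r=Y$. We call $K$ \emph{nondegenerate} if all the $Y_a$ are rational homology spheres.

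\begin{lemma}\label{lem: nondegenerate}
If $K\subset Y_0$ is nondegenerate, then $\ev$ is a stable isomorphism.
\end{lemma}

\begin{proof}
Every $\ft\in\Spinc(Y)$ extends to $X$. The extensions form a torsor over $H^2(X,Y)\simeq\Z^r$, with coordinates given by evaluation on the cocores. The knot $\ell_a\subset Y$ bounds the $a$-th cocore. So by \eqref{eq: shifts}, changing $\fs$ by $h\in\Z^r$ changes the $A_\ell$-degree of $F_{X,\fs}$ by $h$. These degrees do not depend on $\kk$. Therefore the summands of $\cN_\kk$ in Lemma \ref{lem: forget} correspond bijectively to $\Spinc(X)$, and that lemma identifies $\ev$ with
$$
(F_{X,\fs})_\fs:\ \HFLhat(Y_0,L_\kk\sqcup u)\longrightarrow\bigoplus_{\fs\in\Spinc(X)}\HFLhat(Y,L_\kk\sqcup u,\fs|_Y).
$$

Since $H^1(Y_a)=0$, a $\Spinc$ structure on $X$ is the same as a compatible sequence of $\Spinc$ structures on the individual handle cobordisms. By the composition law the displayed map factors as $e_r\circ\cdots\circ e_1$. Here $e_a$ is a direct sum of $\Spinc(Y_{a-1})$-components of the map $e$ for the knot $K_a\subset Y_{a-1}$, where we regard $u$ and the strands outside $T_a$ as a part of $L$.

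By Proposition \ref{prop: range}, each element of the kernel or cokernel of $e_a$ is annihilated by a power of $G_a$. The maps $G_b$ commute with each other and with $e_a$, so the element is annihilated by a power of $G$ as well. Thus every $e_a$ is a stable isomorphism, and so is $\ev$.
\end{proof}

\subsection{Arbitrary framings}

\begin{proof}[Proof of Theorem \ref{thm: stable}]
Choose disjoint tubular neighborhoods of the $K_a$ which contain $T_a$ and $\ell_a$ and miss $L$. Let $c_a$ be a meridian of the $a$-th neighborhood. For $\mathbf q\in(\Z_{>0}\cup\{\infty\})^r$, let $Y_0(\mathbf q)$ be obtained from $S^3$ by $q_a$-surgery on each $c_a$. It is a connected sum of lens spaces and contains $K$, $L$, $\ell$ and the $T_a$. So we have an evaluation map $\ev_{\mathbf q}:\cM(\mathbf q)\to\cN(\mathbf q)$, and the theorem concerns $\mathbf q=(\infty,\ldots,\infty)$.

If $Q$ is the linking matrix of $K$ in $S^3$, then its linking matrix in $Y_0(\mathbf q)$ is $Q-\mathrm{diag}(1/q_a)$. The link is nondegenerate when the leading principal minors $d_1,\ldots,d_r$ of this matrix are nonzero. The minor $d_a$ depends only on $q_1,\ldots,q_a$. It is an affine function of $1/q_a$ with slope $-d_{a-1}$, where $d_0=1$. Hence we can choose $p_1,\ldots,p_r>0$ successively, avoiding finitely many values at each step, so that $K$ is nondegenerate for all $\mathbf q\in\prod_a\{p_a,p_a+1\}$.

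We prove that $\ev_{\mathbf q}$ is a stable isomorphism for all $\mathbf q\in\prod_a\{p_a,p_a+1,\infty\}$, by induction on the number of infinite entries. The base is Lemma \ref{lem: nondegenerate}. If $q_a=\infty$, let $\mathbf q'$ and $\mathbf q''$ be obtained by changing this entry to $p_a$ and $p_a+1$. Proposition \ref{prop: triad} gives a diagram with exact rows
$$
\begin{array}{ccccccccc}
\cdots&\to&\cM_\kk(\mathbf q)&\to&\cM_\kk(\mathbf q')&\to&\cM_\kk(\mathbf q'')&\to&\cdots\\
&&\downarrow&&\downarrow&&\downarrow&&\\
\cdots&\to&\cN_\kk(\mathbf q)&\to&\cN_\kk(\mathbf q')&\to&\cN_\kk(\mathbf q'')&\to&\cdots
\end{array}
$$
In the top row we may restrict to $A_\ell=0$. Indeed, $\ell$ bounds disks disjoint from $c_a$, so the maps preserve $A_\ell$.

The horizontal maps, the evaluation maps and $G$ are supported in disjoint regions. So all three squares commute, and $G$ maps the diagram to the next one. Direct limits are exact, and the five lemma completes the induction.
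\end{proof}

\section{Arbitrary 2-handlebodies}\label{sec: proof}

From now on $Y_0=S^3$ and $X=W\setminus B^4$. Let $S_1,\ldots,S_r$ be the basis of $H_2(W)$ given by the capped-off annuli of positive strands.

\subsection{Twisted coefficients}

\begin{lemma}\label{lem: blocks}
Let $L'$ be $L$ or $L_\kk$. The complex $\cC(Y,L';\ell)$ is a direct sum of subcomplexes over $\F[\UU_1,\ldots,\UU_r]$, which we call \emph{blocks}, indexed by $\fs\in\Spinc(W)$. They have the following properties:
\begin{enumerate}
\item[(a)] The block $\fs$ is the totally twisted complex of $(Y,L',\fs|_Y)$, with the variables of $L'$ set to zero and with $r$ free basepoints carrying the variables $\UU_a$.
\item[(b)] The monomials of $\cR$ act transitively, by translations, on the blocks with a given $\fs|_Y$.
\item[(c)] On the part $A_\ell=0$, the map $F_{X,\fs}$ takes values in the block $\fs$ and is the twisted 2-handle map.
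\end{enumerate}
\end{lemma}

\begin{proof}
A domain $\phi$ has weight $V^{h(\phi)}\prod_a\UU_a^{n_{w_a}(\phi)}$, where $h_a=n_{z_a}-n_{w_a}$. Call $V^h\mathbf y$ and $V^{h'}\mathbf y'$ connected if $h'-h=h(\phi)$ for some $\phi\in\pi_2(\mathbf y,\mathbf y')$. A block is the span of one class of connected monomials.

For a periodic domain, $h_a$ is the intersection number with $\ell_a$, up to an overall sign. As $\ell_a$ bounds the cocore, $h$ is the map $H_2(Y)\to H_2(W)=\Z^r$. This map is injective because $H_3(W,Y)=H^1(W)=0$. So each block is a totally twisted complex, and the blocks over $\ft\in\Spinc(Y)$ form a torsor over $H_2(W)/H_2(Y)$. The extensions of $\ft$ to $W$ form a torsor over the same group.

Two triangles which represent the same $\fs$ differ by disks at their vertices. A disk at the vertex $\Theta$ has $h=0$, and a disk at the incoming vertex is compensated by the condition $A_\ell=0$. So these triangles end in one block, which we label by $\fs$. Adding a triply periodic domain of class $b\in H_2(W)$ changes $\fs$ by $\mathrm{PD}(b)$ and $h$ by $\pm b$. Hence the labeling is equivariant, and therefore bijective.
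\end{proof}

Triangle classes transport the gradings of $S^3$ to absolute lifts of the relative gradings on each block. We call these the \emph{induced gradings}; the map $\ev$ preserves them. Let $\cH_\fs\subset\cH(Y,L;\ell)$ be the summand given by the block $\fs$.

\begin{lemma}\label{lem: free}
a) If $L\ne\emptyset$, then $\cH_\fs\simeq\tHFL(Y,L,\fs|_Y)\otimes\wedge(\eta_1,\ldots,\eta_r)$ and $\Phi_a=\partial/\partial\eta_a$.

b) If $L=\emptyset$, then $\cH_\fs\simeq\tHF(Y,\fs|_Y)\otimes\wedge(\eta_2,\ldots,\eta_r)$. Here $\Phi_a=\partial/\partial\eta_a$ for $a\ge2$, and $\Phi_1+\cdots+\Phi_r=\Phi$.

In both cases $\eta_a$ has Maslov grading $-1$ and Alexander grading $0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem: blocks}(a) we may compute in any diagram with these free basepoints. Adding a free basepoint $w_a$ next to an existing one tensors the complex with $\eta_a\xrightarrow{\UU_a+\UU'}1$, where $\UU'$ is the variable of the existing basepoint or link component \cite[Proposition 6.5]{OSLink}. In (a) we add all the $w_a$ next to $L$, so $\UU'=0$. In (b) we add $w_2,\ldots,w_r$ next to $w_1$, so $\UU'=\UU_1$.
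\end{proof}

\subsection{Cabled link Floer homology}

\begin{proof}[Proof of Theorems \ref{thm: main} and \ref{thm: link}]
By Theorem \ref{thm: stable} and Lemma \ref{lem: stable to Q}, the map $\ev$ identifies $\cQ(\cM)$ with $\cQ(\cN)$. It commutes with the $\Phi_a$, so Lemmas \ref{lem: death} and \ref{lem: QN} give
\begin{equation}\label{eq: sum}
\FL(W,L;\alpha)\simeq\bigoplus_{\fu\in\Spinc(W)}\bigl(\cH_\fu\otimes\F[x_1,\ldots,x_r]\bigr)\Big/\sum_a\Imm\,\beta_a.
\end{equation}

Fix $\fu$. Write $\cH_\fu=H\otimes\wedge(\eta_a:a\in I_0)$ as in Lemma \ref{lem: free}, and let $\eta$ be the product of all the $\eta_a$. Put $E=H\otimes\eta\otimes\F[x_1,\ldots,x_r]$. The operators $\beta_a$ commute and square to zero. For $I\subset I_0$, the product $\beta_I=\prod_{a\in I}\beta_a$ deletes the $\eta_a$ with $a\in I$, up to terms which delete fewer of them. It follows that
$$
\cH_\fu\otimes\F[x_1,\ldots,x_r]=\bigoplus_{I\subset I_0}\beta_IE,\qquad\sum_{a\in I_0}\Imm\,\beta_a=\bigoplus_{I\ne\emptyset}\beta_IE.
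$$
If $L\ne\emptyset$, the summand in \eqref{eq: sum} is therefore $E$. If $L=\emptyset$, we must also divide by the image of $\beta_1$, or equivalently of $\beta_1+\cdots+\beta_r$. By Lemma \ref{lem: free}(b) this operator preserves $E$ and acts on it as $\Phi\otimes1+1\otimes D_\alpha$. This proves both isomorphisms, and it remains to determine the gradings.

Fix $\kk$, and let $\kk_t$ be the index reached after applying $G^t$. The K\"unneth cobordism has the same second homology as $Y$, so its map sends connected monomials to connected monomials and respects the relative gradings. Thus $\cH_\fu\otimes\Lambda_{\kk_t}$ is the homology of a single block for $L_{\kk_t}$, whose label we denote by $\fs_t(\fu)$. By $\cR$-linearity, $\fs_t$ acts by a translation on the set of $\Spinc$ structures with a given restriction to $Y$.

Suppose $\cH_\fu\ne0$, and take a nonzero homogeneous $v\in\cH_\fu\otimes\Lambda_\kk$. By \eqref{eq: CG}, $G^tv$ is a nonzero homogeneous element of $\cH_\fu\otimes\Lambda_{\kk_t}$. By Theorem \ref{thm: stable} we have $G^{t_0}v=\ev(v')$ for some $t_0$ and some $v'$, which we may take homogeneous. Then $G^tv=\ev(G^{t-t_0}v')$ for $t\ge t_0$. Hence
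\begin{equation}\label{eq: constant}
\text{the induced gradings $M+n$, $A$, $A_{\star_1},\ldots,A_{\star_r}$ of $G^tv$ are constant for $t\ge t_0$.}
\end{equation}
So for large $t$ the induced gradings on $\cH_\fu\otimes\Lambda_{\kk_t}$ differ from the tensor product gradings by constants independent of $t$. Every homogeneous element of $\cH_\fu\otimes\F[x_1,\ldots,x_r]$ is represented in $\cH_\fu\otimes\Lambda_{\kk_t}$, for large $t$, by the image of a homogeneous element of $\cM$. This proves all the claims about relative gradings.

Now let $L=\emptyset$. The strands form an unlink in $Y$. With respect to their spanning disks, the homology of every block lies in Alexander multi-grading zero. We have $\Sigma=\alpha$ and $\Sigma_{\star_a}=-S_a$. By \eqref{eq: shifts}, the induced gradings on the homology of the block $\fs$ are
$$
A=\frac{\alpha\cdot\alpha-\langle c_1(\fs),\alpha\rangle}2,\qquad A_{\star_a}=\frac{\langle c_1(\fs),S_a\rangle-\alpha\cdot S_a}2.
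$$
Since $H^2(W)$ is torsion-free, the numbers $A_{\star_a}$ determine $\fs$. By \eqref{eq: constant}, $\fs_t(\fu)$ is constant for large $t$. We reindex the nonzero summands of \eqref{eq: sum} by this stable value $\fs$. This is a bijection which does not change the restriction to $Y$, and it gives Theorem \ref{thm: main}(a).

Finally, assume that $\fs|_Y$ is torsion. The element $y\otimes\eta\otimes\xi_I$ has absolute Maslov grading $\gr(y)-(r-1)-|I|$. We subtract $\Delta(\fs)$ to pass to $\cM$, add $r$ by Lemma \ref{lem: death}, and add $n$ to normalize. The result is
$$
\gr(y)+(n-|I|)+1-\Delta(\fs).
$$
Here $n-|I|$ is the degree of the corresponding monomial in the $x_a$, and $\chi(X)=r$. This is Theorem \ref{thm: main}(b).
\end{proof}

\section{Knot traces and exotic pairs}\label{sec: applications}

\subsection{Knot traces}

\begin{proof}[Proof of Corollary \ref{cor: traces}]
Put $\beta=\Phi\otimes1+1\otimes D_\alpha$ and note that $D_\alpha x^i=(\alpha+i)x^{i+1}$. If $\alpha+i$ is odd, then
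$$
\beta(y\otimes x^i)=\Phi y\otimes x^i+y\otimes x^{i+1},\qquad\beta(y\otimes x^{i+1})=\beta(\Phi y\otimes x^i).
$$
So $H_\fs\otimes\langle x^i,x^{i+1}\rangle$ is preserved by $\beta$ and contributes $H_\fs\otimes x^i$ to the cokernel. For $\alpha$ odd these subspaces span everything. For $\alpha$ even there remains $H_\fs\otimes1$, on which $\beta=\Phi$.
\end{proof}

\begin{example}
The space $\tHF(S^1\times S^2)$ is one-dimensional and lies in grading $-\frac12$, in the torsion $\Spinc$ structure. For $W=S^2\times D^2$ we get Maslov gradings $1,3,5,\ldots$ when $\alpha$ is odd and $1,2,4,\ldots$ when $\alpha$ is even. This recovers \cite[Theorem 1.1]{AGL}.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm: CP2}]
Here $Y=S^3$, and $\fs$ is determined by the odd integer $c=\langle c_1(\fs),S_1\rangle$. Write $c=\alpha-2\jj$. The Alexander grading is $\frac12(\alpha^2-c\alpha)=\jj\alpha$, and $x^i$ has Maslov grading
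$$
i+1-\frac{c^2-5}{4}=-\frac{c+1}2\cdot\frac{c-1}2+2+i.
$$
Corollary \ref{cor: traces} gives the range of $i$.
\end{proof}

\subsection{L-space knots}

Let $K$ be an L-space knot of genus $g$ and let $m>\max\{0,2g-1\}$. We recall the notation of \cite[Section 10]{AGL}. Put $g_n=\frac{m(n-1)}2+g+1$, and consider pairs of positive integers $(j,n)$ with $n\equiv\alpha\pmod2$, modulo $(j,n)\sim(j+m,n+2)$. Choose a representative with $n$ large, write $j=qm+\rho$ with $1\le\rho\le m$, and put $k=\frac{n-\alpha}2$ and $b=g+1-\rho$. By \cite[Lemma 10.3(c)]{AGL}, the number denoted there by $M(Y'_{j,n})$ is
$$
\mu_{j,n}=-mq(q+1)+2qb-2V_b(K)-mk(k-1)-2k(b-qm),
$$
where $V_b(K)$ are the usual local $h$-invariants.

\begin{theorem}\label{thm: L space}
Let $K$ be any L-space knot and $m>\max\{0,2g-1\}$. Both $\FL(W_m(K),\emptyset;\alpha)$ and $\FL(W_{-m}(\overline K),\emptyset;\alpha)$ have bases indexed by an equivalence class of $(j,n)$ and an integer $i$ as in Theorem \ref{thm: CP2}. The Alexander and normalized Maslov gradings are:
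\begin{enumerate}
\item[(a)] $\alpha(g_n-j)$ and $\mu_{j,n}+2+i$ for $W_m(K)$;
\item[(b)] $-\alpha(g_n-j)$ and $-\mu_{j,n}+1+i$ for $W_{-m}(\overline K)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The manifold $Y=S^3_m(K)$ is an L-space, so $H_\fs$ is one-dimensional and lies in grading $d(Y,\fs|_Y)$. The number $c=m\alpha-2(g_n-j)$ is a complete invariant of the class of $(j,n)$ and takes all values in $m+2\Z$. We match this class with the structure $\fs$ for which $\langle c_1(\fs),S_1\rangle=c$. Its Alexander grading is $\frac12(m\alpha^2-c\alpha)=\alpha(g_n-j)$.

With $p=q-k$ we have $c=m(2p+1)-2b$ and $\mu_{j,n}=-mp(p+1)+2pb-2V_b(K)$. Therefore
$$
\mu_{j,n}+\frac{c^2-m}{4m}=\frac{(m-2b)^2-m}{4m}-2V_b(K)=d(Y,\fs|_Y).
$$
The last equality follows from \cite[Proposition 1.6]{NW}, because $c\equiv m-2b\pmod{2m}$, $|b|\le m-g$ and $V_{-b}=V_b+b$. By Theorem \ref{thm: main}(b), $x^i$ has grading $d(Y,\fs|_Y)+i+1-\frac{c^2-5m}{4m}=\mu_{j,n}+2+i$. This proves (a).

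For (b), reverse the orientation and use the $\Spinc$ structure which evaluates to $-c$. The Alexander grading changes sign, and the Maslov grading becomes $-d(Y,\fs|_Y)+i+1+\frac{c^2-m}{4m}=-\mu_{j,n}+1+i$.
\end{proof}

\subsection{Nonvanishing and exotic pairs}

\begin{proof}[Proof of Corollary \ref{cor: infinite}]
Let $\ft$ be a torsion $\Spinc$ structure on $Y$. It extends to $W$. The totally twisted group $\underline{\mathrm{HF}}^\infty(Y,\ft)$ is nonzero \cite[Theorem 10.12]{OSProp}, and hence so is $\underline{\mathrm{HF}}^-(Y,\ft)$. The gradings of the latter are bounded above, so $U$ is not surjective on it, and $\tHF(Y,\ft)\ne0$. The corresponding summand in Theorem \ref{thm: main} is the cokernel of a square-zero operator on an infinite-dimensional space. Such a cokernel is infinite-dimensional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: exotic}]
After an isotopy, $f$ restricts to a diffeomorphism of the boundaries. It induces a bijection of $\Spinc$ structures which is compatible with $c_1$ and with restriction to the boundary \cite{Gompf}. It also preserves the intersection form and $r=b_2(W)$. Identify $\F[x_1,\ldots,x_r]$ with $\mathrm{Sym}\,H_2(W;\F)$. Then $D_\alpha$ is the sum of multiplication by $\alpha$ and the derivation which squares each element of degree one, so it does not depend on the basis. All $\Spinc$ structures on the boundary are torsion. Thus $f$ matches every ingredient of Theorem \ref{thm: main}, including the absolute gradings.
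\end{proof}

\begin{remark}
The tensor product formula for connected sums suggested in the introduction of \cite{AGL} does not hold literally. The space $\FL(\overline{\CP^2},\emptyset;1)$ lies in odd Maslov gradings, so its tensor square is supported in one parity. For $\overline{\CP^2}\#\overline{\CP^2}$ and $\alpha=(1,1)$, both $1$ and $x_1$ are nonzero in $\Coker\,D_\alpha$, so both parities occur.
\end{remark}

\end{document}
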